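\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothings of Picard number one.]{Smoothings of Picard number one of Fano varieties with double normal crossings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45, 14D06, 14E30.}

\begin{abstract}
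We study, in every dimension $n\geq 4$, the Fano varieties $X$ with double normal crossings and nontrivial $T^1(X)$ that smooth to a Fano manifold of Picard number one and index at least two. Either both components of $X$ have Picard number one, or $n\leq 6$ and $X$ belongs to one of ten explicit families attached to the root systems $A_1\times A_1$, $A_2$ and $B_2$. All ten families occur.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the ways in which a Fano manifold of Picard number one can break into two pieces. We call such a manifold \emph{prime}. Let $X$ be a singular Fano variety whose only singularities are normal crossing double points. A smoothing of $X$ is a flat projective morphism $\cX\to\Delta=\operatorname{Spec}\CC[[t]]$ with special fiber $X$ and smooth generic fiber. We show that if the general fiber is prime, of dimension at least four and index at least two, and if $T^1(X)$ is nontrivial, then the components of $X$ are prime too, with exactly ten families of exceptions.

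The question comes from the minimal model program. When the general fiber is prime, $T^1(X)$ is nontrivial precisely when $\cX$ has relative Picard number one. So we are describing the simplest reducible fibers of an extremal contraction to a curve, with a total space that is not $\QQ$-factorial. The question also matters for the classification of Fano manifolds. A hypersurface can split into two hypersurfaces of lower degree, but this only relates one prime manifold to others. A degeneration whose components have higher Picard number builds a prime manifold out of much simpler varieties, such as projective bundles.

The existence of smoothings is well understood. Tziolas~\cite{Tz09},~\cite{Tz15} showed that $X$ is smoothable if $T^1(X)$ is globally generated, building on Friedman's work~\cite{Fr83}; see also~\cite{FFR21}. Much less is known about which $X$ occur. T.~Fujita~\cite{TFu90} and Kachi~\cite{Ka07} settled the case of surfaces with smooth total space, and Loginov~\cite{Lo22} studied such degenerations in higher dimension. K.~Fujita~\cite{KFu14} classified the possible components of Picard number at least two when the index is at least half the dimension. We need no relation between the index and the dimension.

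The contents are as follows.

In section 3 we compare the Picard group of $X$ with that of a smoothing. Write $X=X_1\cup X_2$ and $D=X_1\cap X_2$. A prime smoothing forces the images of $\Pic(X_1)$ and $\Pic(X_2)$ in $\Pic(D)$ to meet only in the multiples of $K_D$. Unless $D$ is prime, there must therefore be line bundles on $D$ that do not extend to $X_i$.

In section 4 we determine when this can happen. The divisor $D$ need not be ample, or even nef, so the classical Lefschetz theorem does not apply.

\begin{theorem}\label{lef}
Let $V$ be a projective manifold of dimension $n\geq4$ and $D\subset V$ a smooth prime divisor with $-(K_V+D)$ ample. Suppose that $-K_D\cdot C\geq2$ for every rational curve $C\subset D$, and that
\[
\Pic(V)_\QQ\to\Pic(D)_\QQ
\]
is not surjective. Then a dense open subset of $D$ is a $\PP^1\times\PP^1$-bundle, and the image is the hyperplane of classes that have the same degree on the two families of lines in a fiber.
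\end{theorem}

In section 5 we construct the exceptions. For these, $D=\PP^1\times Y$, where $Y$ is the complete flag variety of a root system of rank two. Each component is either a $\PP^3$-bundle, denoted by $\mathsf P$, or a fibration in three-dimensional quadrics, denoted by $\mathsf Q_k$ (Definition~\ref{caps}). In section 6 we show that there are no others. The two sections together give the main result.

\begin{theorem}\label{main}
Let $X$ be a singular Fano variety of dimension $n\geq4$ with only normal crossing double points and with $T^1(X)$ nontrivial. Suppose that $X$ has a smoothing whose general fiber is prime of index $r\geq2$. Then $X$ has two smooth components $X_1,X_2$, meeting along a connected divisor $D$, and one of the following holds.
\begin{enumerate}
\item $D$, $X_1$ and $X_2$ are prime Fano manifolds.
\item $r=2$, $D=\PP^1\times Y$, and $X$ is one of the varieties of Table~\ref{tab}.
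\end{enumerate}
Conversely, every variety of Table~\ref{tab} is smoothable. The general fiber of each of its smoothings is prime of index two, and its ample generator $H$ has the listed invariants.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c}
$n$ & type of $Y$ & $(X_1,X_2)$ & $T^1(X)$ & $H^n$ & $h^0(H)$\\ \hline
4 & $A_1\times A_1$ & $(\mathsf P,\mathsf P)$ & $(4,2,2)$ & 8 & 8\\
4 & $A_1\times A_1$ & $(\mathsf Q_0,\mathsf P)$ & $(3,1,2)$ & 12 & 10\\
4 & $A_1\times A_1$ & $(\mathsf Q_1,\mathsf P)$ & $(3,1,1)$ & 14 & 11\\
4 & $A_1\times A_1$ & $(\mathsf Q_2,\mathsf P)$ & $(3,1,0)$ & 16 & 12\\
4 & $A_1\times A_1$ & $(\mathsf Q_0,\mathsf Q_0)$ & $(2,1,1)$ & 16 & 12\\
4 & $A_1\times A_1$ & $(\mathsf Q_1,\mathsf Q_0)$ & $(2,1,0)$ & 18 & 13\\ \hline
5 & $A_2$ & $(\mathsf P,\mathsf P)$ & $(4,1,1)$ & 42 & 16\\
5 & $A_2$ & $(\mathsf Q_1,\mathsf P)$ & $(3,0,1)$ & 71 & 22\\ \hline
6 & $B_2$ & $(\mathsf P,\mathsf P)$ & $(4,1,0)$ & 262 & 32\\
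6 & $B_2$ & $(\mathsf Q_1,\mathsf P)$ & $(3,0,1)$ & 398 & 42
\end{tabular}
\medskip
\caption{The ten families. $T^1(X)$ is written in the basis $\omega_0,\omega_1,\omega_2$ of section 5.}\label{tab}
\end{table}

In particular, the components are always prime if $n\geq7$ or $r\geq3$. The first six rows give a uniform construction of Mukai fourfolds~\cite{Mu89} of genus $5,7,8,9$ and $10$, starting only from $(\PP^1)^3$.

The theorem does not cover index one, triple points, or trivial $T^1(X)$, and we have no classification in those cases. In section 7 we show that the conclusion fails in the first and the third. The example of index one smooths to a prime Fano fourfold of degree $58$. This degree does not occur among the $35$ families of index one recorded in~\cite{Fra26},~\cite{Wa26}.

Several of the methods are borrowed. Picard groups of smoothings were computed from the special fiber by Lee~\cite{Le10} in the Calabi--Yau case. The minimal model program for $-D$, and the comparison of degrees of curves along it, come from Casagrande~\cite{Ca09} and K.~Fujita~\cite{KFu14}; the latter used them to describe the kernel of $\Pic(V)\to\Pic(D)$. The Cartan matrix of a collection of $\PP^1$-fibrations is used in~\cite{OSWW17}. There the fibrations are smooth morphisms, whereas ours are at first defined only outside codimension two.

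\section{Preliminaries.}

We work over $\CC$. A Fano variety is a connected reduced projective scheme $X$ with $\omega_X^{-1}$ invertible and ample. We put $T^1(X)=\mathcal{E}xt^1(\Omega_X,\OO_X)$. The general fiber of a smoothing means its geometric generic fiber. Projective bundles parametrize quotients. An open subset is \emph{big} if its complement has codimension at least two. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. For singularities and discrepancies we follow~\cite{KM98}.

A \emph{log Fano pair} $(V,D)$ consists of a projective manifold $V$ and a smooth nonzero divisor $D$ with $-(K_V+D)$ ample. Then $H^i(\OO_V)=0$ for $i>0$, and numerical and linear equivalence agree on $V$. If $\dim V\geq2$, Kodaira vanishing gives $H^1(\OO_V(-D))=0$, so $D$ is a connected Fano manifold.

The following is well known; see~\cite{KFu14} and~\cite{Fr83}.

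\begin{lemma}\label{two}
Let $X$ be a singular Fano variety of dimension at least two with only normal crossing double points. Then $X=X_1\cup X_2$, where $(X_1,D)$ and $(X_2,D)$ are log Fano pairs. Let $N_i$ be the normal bundle of $D$ in $X_i$. Then $T^1(X)=N_1+N_2$, $H^i(\OO_X)=0$ for $i>0$, and
\[
\Pic(X)=\{(L_1,L_2)\in\Pic(X_1)\times\Pic(X_2): L_1|_D=L_2|_D\}.
\]
\end{lemma}

\begin{proof}
Each component of the normalization forms a log Fano pair with its conductor. The gluing involution of the conductor is free, and a Fano manifold has no free involution because $\chi(\OO)=1$. So it exchanges the conductors of different components. As these conductors and $X$ are connected, there are exactly two components. The formula for $T^1(X)$ is in~\cite{Fr83}, and the rest follows from the Mayer--Vietoris sequences.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.6, Corollary 4.7]{Tz09}}]\label{tz}
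Let $X$ be a Fano variety with only normal crossing double points. Then $H^2(T_X)=0$, so every section of $T^1(X)$ comes from a first order deformation. If $T^1(X)$ is globally generated, then $\mathrm{Def}(X)$ is smooth.
\end{theorem}

We will also use the following results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \emph{\cite{Kaw93},~\cite{Ma96}.} Over a singular point of a terminal threefold there is a divisor of discrepancy at most one.
\item \emph{\cite{RS06}.} If $V$ is a normal projective variety of dimension at least four and $W$ is a general very ample divisor, then $\Cl(V)\cong\Cl(W)$.
\item \emph{\cite[IV.3.13.3]{Ko96}.} If a projective variety is connected by chains of curves from finitely many proper families of irreducible reduced rational curves, then every curve on it is numerically a rational combination of these curves.
\item \emph{\cite{BCD07}.} Let a projective manifold of dimension at most four be covered by such a family, and suppose that a general member meets no other member. Then the family spans an extremal ray whose contraction has one-dimensional general fibers.
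\item \emph{\cite{Wi90},~\cite[Chapter 12]{IP99}.} Let $Y$ be a Fano manifold with $\dim Y\leq4$, $\rho(Y)=2$ and $K_Y$ divisible by two, both of whose extremal contractions have one-dimensional general fibers. Then $Y$ is the complete flag variety of type $A_1\times A_1$, $A_2$ or $B_2$, or an intersection of two divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$.
\end{enumerate}
\end{theorem}

\section{The Picard group of a smoothing}
In this section $X=X_1\cup X_2$ is as in Lemma~\ref{two} and $T^1(X)$ is nontrivial. We first pass from the general fiber to the special one.

\begin{proposition}\label{special}
Suppose that $X$ has a smoothing whose general fiber is prime of index $r$. Then $T^1(X)$ has a nonzero section, $\Pic(X)=\ZZ H$ and $-K_X=rH$.
\end{proposition}

\begin{proof}
After a finite base change, the generic fiber of $\cX\to\Delta$ has the same Picard group as the general fiber. Since $H^1(\OO_X)=H^2(\OO_X)=0$, we have $\Pic(\cX)=\Pic(X)$.

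Let $m$ be the largest integer such that $\cX$ is locally trivial modulo $t^m$. The failure of local triviality at the next order is a nonzero section $s$ of $T^1(X)$. Its zero divisor $S\subset D$ is nonempty. Let $\zeta$ be the generic point of a prime divisor of $D$. The completed strict henselization of $\cX$ at $\zeta$ is
\[
k[[x,y,z,t]]/(xy-t^mg(z,t)),
\]
where $g(z,0)$ is an equation of $S$. The generic fiber is smooth, so $g$ is a unit times a product of $l$ distinct primes, and $l\geq1$ exactly when $\zeta\in S$. By~\cite[\S5]{IW18} the class group of this ring is
\[
\ZZ^{l+1}/\ZZ(m,1,\dots,1),
\]
and $X_1$ has the class of the first basis vector. If $\zeta\in S$, this group is free and the class of $X_1$ is primitive. Hence no nonzero multiple of $X_1$ is Cartier, and $\Pic(\cX)$ embeds in the Picard group of the generic fiber.

Extend the ample generator of the generic fiber to a Weil divisor $\mathcal H$. Then $-K_\cX\sim r\mathcal H+aX_1$ for some $a$. The class group at a point $\zeta\in S$ shows that $r$ divides $a$, so we may assume $a=0$. Now $\mathcal H$ is locally torsion, hence Cartier at every $\zeta\in S$, hence Cartier at the generic point of $D$. For $\zeta\notin S$ the class group $\ZZ/m$ is detected at the generic point of $D$. So $\mathcal H$ is Cartier in codimension three. Since $\cX$ is a local complete intersection, $\mathcal H$ is Cartier by~\cite[XI, 3.13]{SGA2}.
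\end{proof}

Next we go in the other direction.

\begin{proposition}\label{general}
Suppose that $T^1(X)$ is globally generated. Let $S$ be a general member of $|T^1(X)|$ and $h$ its number of components. Then $X$ is smoothable, and the general fiber of every smoothing has Picard number $\rho(X)+h-1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{tz} there is a deformation $\cX\to\Delta$ whose first order part is an equation of $S$. Along $D$ it has local equation $xy=tg$, where $g$ is a unit or a coordinate. So it is a smoothing. Blowing up $X_2$ gives a semistable family $\tilde\cX$ with special fiber $\tilde X=X_1\cup_D\mathrm{Bl}_SX_2$, and as before $\Pic(\tilde\cX)=\Pic(\tilde X)$.

If $h>1$, then $|T^1(X)|$ is composed with a pencil. So in all cases the class of each component of $S$ is a rational multiple of $N_1+N_2$. It follows that $\rho(\tilde X)=\rho(X)+h$, and the generic fiber has Picard number $\rho(X)+h-1$. The monodromy on the Picard group of the general fiber is unipotent and of finite order, hence trivial. This proves the formula for $\cX$. Since $\mathrm{Def}(X)$ is smooth, the general fibers of all smoothings are deformation equivalent.
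\end{proof}

\section{Extension of divisors}
In this section we prove Theorem~\ref{lef}. The plan is to run a minimal model program that makes $D$ relatively ample. The first two lemmas control the singularities that $D$ acquires on the way.

\begin{lemma}\label{neg}
Let $V$ be a projective manifold, $A$ an ample divisor and $\psi\colon V\dashrightarrow V'$ a birational contraction to a normal projective variety on which $A'=\psi_*A$ is $\QQ$-Cartier. Let $\Sigma\subset V'$ be the set where $\psi^{-1}$ is not a local isomorphism. If $p\colon W\to V$ and $q\colon W\to V'$ resolve $\psi$, then $F=q^*A'-p^*A$ is effective with support $q^{-1}(\Sigma)$.

In particular, let $C\not\subset\Sigma$ be a curve in $V'$ with transform $\tilde C\subset V$. Then $A'\cdot C\geq A\cdot\tilde C$, with strict inequality if $C$ meets $\Sigma$.
\end{lemma}

\begin{proof}
The divisor $F$ is $q$-exceptional and $-F$ is $q$-nef. By~\cite[Lemma 3.39]{KM98}, $F$ is effective and its support is a union of fibers of $q$. On a fiber that misses this support $p^*A$ is numerically trivial, so $p$ contracts the fiber to a point. Hence $\psi^{-1}$ is a morphism outside $q(\operatorname{Supp}F)$. It contracts no divisor and $V$ is smooth, so it is a local isomorphism there. The opposite inclusion is clear.
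\end{proof}

\begin{lemma}\label{codim}
Let $D$ be a Fano manifold with $-K_D\cdot C\geq2$ for all rational curves $C$. Let $D\dashrightarrow D'$ be a birational contraction to a normal projective variety with $K_{D'}$ $\QQ$-Cartier. Then $\Sing D'$ has codimension at least four.
\end{lemma}

\begin{proof}
By Lemma~\ref{neg}, $a(G,D')>a(G,D)\geq0$ for every divisor $G$ with center in $\Sigma$. So $D'$ is terminal, and hence smooth in codimension two.

Suppose that $Z$ is a component of $\Sing D'$ of codimension three. Apply Theorem~\ref{known}(1) to a general threefold section, and restrict a log resolution of $D'$ to this section. We find a divisor $G$ with center $Z$ and discrepancy $0<a\leq1$. Then $a(G,D)<1$, so $G$ is a prime divisor on $D$.

Choose $\Theta\sim_\QQ-K_D$ general. Its pushforward $\Theta'$ defines a klt pair with $a(G,D',\Theta')=0$. By~\cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $\pi\colon D''\to D'$ whose only exceptional divisor is $G$. Passing to the relative ample model, we may assume that $-G$ is $\pi$-ample. We have $K_{D''}=\pi^*K_{D'}+aG$.

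Let $S$ be the minimal resolution of the normalization of a component of a general fiber of $G\to Z$. By subadjunction there is an effective $\QQ$-divisor $\Gamma$ on the surface $S$ with
\[
K_S+\Gamma\equiv(K_{D''}+G)|_S\equiv(1+a)G|_S.
\]
So $-K_S$ is big and $S$ is ruled. Therefore $S$ is covered by rational curves $C$ with $-K_S\cdot C\leq3$. For these,
\[
-K_{D''}\cdot C=-\frac{a}{1+a}(K_S+\Gamma)\cdot C\leq\frac32 .
\]
Now $D\dashrightarrow D''$ is a birational contraction, and $C$ passes through a general point of $G$. By Lemma~\ref{neg} its transform in $D$ has anticanonical degree at most $3/2$, a contradiction.
\end{proof}

The next lemma is a relative form of the weak Lefschetz theorem.

\begin{lemma}\label{count}
Let $\phi\colon V\to Y$ be a morphism of projective varieties with $V$ normal of dimension $n$. Let $D\subset V$ be a $\phi$-ample $\QQ$-Cartier prime divisor. Suppose that $V$ and $D$ are smooth at all points of $D$ outside a closed subset of dimension at most $n-5$. Let $Z\subsetneq\phi(D)$ be an irreducible closed subset with $\dim Z\leq n-4$. Then $D$ has at most as many prime divisors with image $Z$ as $V$ has.
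\end{lemma}

\begin{proof}
Cut $V$ by $n-4-\dim Z$ general very ample divisors. By Bertini's theorem neither number changes, so we may assume $\dim Z=n-4$. The singular set in the statement cannot dominate $Z$. After removing its image from $Y$, both $V$ and $D$ are smooth along $D$. Put $U=V\setminus D$. There is a Gysin sequence
\[
R^5(\phi|_U)_*\QQ\to R^4(\phi|_D)_*\QQ\to R^6\phi_*\QQ .
\]
The morphism $\phi|_U$ is affine. By Artin's vanishing theorem~\cite[XIV, 3.1]{SGA4}, the support of the first sheaf has dimension at most $n-5$. So the second map is injective over a dense open subset $Z^\circ\subset Z$.

If $Z^\circ$ is small enough, the fibers of $D$ and $V$ over it have dimension at most two and three. The last two sheaves then restrict to the permutation local systems on the components of these dimensions. The dimensions of their spaces of sections on $Z^\circ$ are the two numbers in the statement.
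\end{proof}

\begin{proof}[Proof of Theorem~\ref{lef}]
Put $A=-(K_V+D)$. There are four steps.

\textbf{Step 1.} Since $V$ is of Fano type, by~\cite{BCHM10} we can run a minimal model program for $-D$ with scaling of $A$. It ends with a Mori fiber space:
\[
V=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_m=V'\stackrel{\phi}{\longrightarrow}B .
\]
Let $D_j,A_j$ be the transforms of $D,A$. The ray $R$ contracted on $V_j$ satisfies $D_j\cdot R>0$ and $(s_jA_j-D_j)\cdot R=0$ for some $s_j>0$. Hence $D$ is never contracted and $A_j\cdot R>0$. So this is also a minimal model program for $K_V+D$. In particular $(V_j,D_j)$ is plt and $D_j$ is normal.

Let $\Sigma_j\subset V_j$ be the set of Lemma~\ref{neg}. The pair $(V,D)$ is canonical, so every divisor with center in $\Sigma_j$ has positive discrepancy for $(V_j,D_j)$. Discrepancies never decrease along the program, and they increase over the locus modified by a step. Therefore $\Sigma_{j+1}$ contains the locus where $V_{j+1}\dashrightarrow V_j$ is not an isomorphism.

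Every prime divisor of $D_j$ is the center of a divisor of discrepancy at most zero for $(V_j,D_j)$, as one sees on a general surface section. So $\Sigma_j\cap D_j$ has codimension at least two in $D_j$. Thus $D\dashrightarrow D_j$ is a birational contraction and $-K_{D_j}=A_j|_{D_j}$. By Lemma~\ref{codim},
\[
\dim\Sing D_j\leq n-5 .
\]
Moreover $V_j$ is smooth at every smooth point $x$ of $D_j$. Indeed, in the index one cover of $D_j$ at $x$, the preimage of $D_j$ is normal and is \'etale over $D_j$ in codimension one. By purity it is \'etale. Since $x$ has a single preimage, the cover is trivial and $D_j$ is Cartier at $x$. So Lemma~\ref{count} applies to every contraction of the program.

By Lemma~\ref{neg}, no divisor of $D_j$ is covered by rational curves of anticanonical degree one. This has the following consequence for the extremal contraction $\phi_j$ of $V_j$.

\smallskip
$(*)$ \emph{Let $G\subset D_j$ be a prime divisor with $\dim\phi_j(G)=n-3<\dim\phi_j(D_j)$. Then $\phi_j|_{D_j}$ is not generically finite. If it has connected fibers, then $G$ is the only prime divisor of $D_j$ with image $\phi_j(G)$.}
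\smallskip

To see this, cut $D_j$ by $n-3$ general very ample divisors pulled back by $\phi_j$. The result is a smooth surface that contains general fibers of $G\to\phi_j(G)$. If $(*)$ fails, a component of such a fiber has negative self-intersection. It also has negative canonical degree. So it is a $(-1)$-curve and has anticanonical degree one on $D_j$, which is impossible.

\textbf{Step 2.} We show that the cokernel of $\Cl(V_j)_\QQ\to\Cl(D_j)_\QQ$ does not depend on $j$. By Step 1 the map $D_j\dashrightarrow D_{j+1}$ extracts no divisor, so restriction commutes with pushforward. The kernel of the surjection $\Cl(D_j)\to\Cl(D_{j+1})$ is generated by prime divisors $G$ contained in the exceptional locus of $\phi_j$. It suffices to show that there is no such $G$ for a flip, and that for a divisorial contraction $G$ is proportional to the restriction of the exceptional divisor $E$.

We have $\dim\phi_j(G)\leq n-3$. This is clear for a flip. For a divisorial contraction it holds because $\phi_j(G)\subset\Sigma_{j+1}\cap D_{j+1}$. By $(*)$ we even have $\dim\phi_j(G)\leq n-4$. Lemma~\ref{count} now shows that $\phi_j$ is divisorial, that $\phi_j(G)=\phi_j(E)$, and that $G$ is unique. So $G=E\cap D_j$ as sets, as required.

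\textbf{Step 3.} Put $D'=D_m$ and $e=n-\dim B$. Every prime divisor of $V'$ that does not dominate $B$ is the whole preimage of a prime divisor of $B$. We claim that the same holds for $D'$. Let $G\subset D'$ be a prime divisor with image $Z\neq B$. We must show that $Z$ is a divisor and that $G$ is the only prime divisor over it.

If $\dim Z\leq n-4$, this follows from Lemma~\ref{count}. Otherwise $e\leq2$. If $e=2$, then $D'\to B$ has connected fibers and $(*)$ applies. If $e=1$, then $D'$ has degree one on a general fiber, because both $D'$ and $-(K_{V'}+D')$ are positive on it. So $D'\to B$ is birational, and $(*)$ excludes $\dim Z=n-3$. The claim follows.

Hence all vertical divisors of $D'$ come from $\Cl(V')_\QQ$. Let $\eta$ be the generic point of $B$. The group $\Cl(V'_\eta)_\QQ$ is spanned by $A_m$, so our cokernel is
\[
\Cl(D'_\eta)_\QQ/\QQ K_{D'_\eta}.
\]
It vanishes if $e\leq2$, since $D'_\eta$ is then a point or a conic.

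\textbf{Step 4.} Suppose that $e\geq4$. Regard the geometric generic fibers $F\supset D_F$ as complex varieties. It suffices to show that $\Cl(F)_\QQ\to\Cl(D_F)_\QQ$ is surjective, because we can then take Galois invariants. By Theorem~\ref{known}(2) we may cut down to $\dim F=4$. Then $D_F$ is a smooth threefold with finitely generated Picard group, and $F$ is smooth along $D_F$.

The complement $F\setminus D_F$ is affine, so the Gysin map $H^4(D_F,\QQ)\to H^6(F,\QQ)$ is injective. Its image is pure of weight six. Let $\tilde F\to F$ be a resolution that is an isomorphism near $D_F$. The kernel of $H^6(F,\QQ)\to H^6(\tilde F,\QQ)$ has weights at most five~\cite[8.2.5]{De74}. So $H^4(D_F,\QQ)\to H^6(\tilde F,\QQ)$ is injective. Dually, $H^2(\tilde F,\QQ)\to H^2(D_F,\QQ)$ is surjective, and hence surjective on divisor classes. The cokernel therefore vanishes if $e\geq4$.

So $e=3$. A general fiber of $D'\to B$ is a smooth del Pezzo surface. By Step 1 it has no $(-1)$-curves. As the cokernel is nonzero, this fiber is $\PP^1\times\PP^1$, the monodromy preserves each family of lines, and the cokernel has dimension one.

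These lines have anticanonical degree two. By Lemma~\ref{neg}, a line that meets $\Sigma_m$ lies in $\Sigma_m$. Hence a fiber $\PP^1\times\PP^1$ either misses $\Sigma_m$ or lies in it. So $V'\dashrightarrow V$ is an isomorphism near a general fiber of $D'$, and the theorem follows.
\end{proof}

For the classification we also need to know the normal bundle of $D$.

\begin{definition}
A \emph{ruling} of a Fano manifold $D$ is a smooth proper morphism with fibers $\PP^1$, defined on a big open subset of $D$. Rulings with the same general fibers are identified. The relative tangent bundle of a ruling extends to a line bundle on $D$, which we call its \emph{root}.
\end{definition}

A general fiber of a ruling misses any given closed subset of codimension two, and it has nonnegative degree on every effective divisor.

\begin{proposition}\label{structure}
Let $(V,D)$ be a log Fano pair of dimension $n\geq4$ with $\rho(V)=2$ and $-(K_V+D)=2H$, where $H\in\Pic(V)$. Suppose that $\Pic(V)_\QQ\to\Pic(D)_\QQ$ is injective but not surjective. Let $N$ be the normal bundle of $D$.
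\begin{enumerate}
\item A big open subset of $D$ is a $\PP^1\times\PP^1$-bundle whose two families of lines $C,C'$ define rulings of $D$. The image of $\Pic(V)_\QQ$ is $(C-C')^\perp$.
\item The number $c=N\cdot C=N\cdot C'$ is $1$ or $2$. If $\alpha,\alpha'$ are the two roots, then $\alpha+\alpha'-\frac2cN$ is effective.
\item Suppose that $D$ is homogeneous. Then the bundle is a morphism $\pi\colon D\to B$, and $D$ is a quadric $\{q=0\}$ in $\PP(\cE)$, where $\cE=\pi_*\OO_D(H)$. If $c=2$, then $V=\PP(\cE)$. If $c=1$, then
\[
V=\{q=\gamma u^2\}\subset\PP(\cE\oplus M),\qquad D=V\cap\{u=0\}.
\]
Here $\pi^*M=H-N$, $u$ is the coordinate of the summand $M$, and $\gamma\neq0$ is a section of a line bundle on $B$ with smooth, possibly empty, zero divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Since $\dim B=n-3>0$ and $\rho(V)=2$, the program consists of flips. By Step 2, $D\dashrightarrow D'$ is an isomorphism in codimension one.

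Let $\Gamma\subset B$ be a general complete intersection curve and $D_\Gamma\subset D'$ its preimage. This is a smooth threefold, and $-K_{D_\Gamma}\equiv2H$ is ample over $\Gamma$. The lines of a general fiber have $H$-degree one, so their limits are irreducible and reduced. By Theorem~\ref{known}(3), $C$ and $C'$ form a basis of $N_1(D_\Gamma/\Gamma)$.

An extremal contraction over $\Gamma$ cannot contract a vertical divisor, since such a divisor has degree zero on $C$ and $C'$. It cannot contract a horizontal one, since $\PP^1\times\PP^1$ has no negative curves. By~\cite{Mo82} and the divisibility of $K_{D_\Gamma}$, it is a $\PP^1$-bundle over a smooth surface. That surface has relative Picard number one, so it is a $\PP^1$-bundle over $\Gamma$. Hence $D_\Gamma\to\Gamma$ is smooth with fibers $\PP^1\times\PP^1$.

By Steps 3 and 4 there is therefore a smooth big open subset $B_0\subset B$ over which $D'$ is a $\PP^1\times\PP^1$-bundle $\pi\colon D_0\to B_0$ that misses $\Sigma_m$, and $D_0$ is big in $D$. This proves (1).

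On $D_0$ we have $N=cH-\pi^*M$ for a line bundle $M$ on $B_0$, and $c>0$. By injectivity, $D'\sim cH-\phi^*M$ over $B_0$. Consider the algebra $\mathcal R=\bigoplus_{i\geq0}\phi_*\OO_{V'}(iH)$ on $B_0$. Locally $D'$ is defined by an element $u$ of degree $c$. Kawamata--Viehweg vanishing gives $R^1\phi_*\OO_{V'}(iH-D')=0$ for $i\geq0$. Hence $\mathcal R/(u)=\operatorname{Sym}\cE/(q)$, where $\cE=\pi_*\OO(H)$ has rank four and $q$ is a nondegenerate quadric.

So $\mathcal R$ is locally generated by $u$ and four elements of degree one, with a single relation that lifts $q$. If $c\geq3$ the relation is $q=0$. If $c=2$ it is $q=\gamma u$. If $c=1$ there is a unique way to complete the square, and it becomes $q=\gamma u^2$. If the relation were $q=0$, then $V'_\eta$ would be a cone over $D'_\eta$ and every divisor would extend. Hence $c\leq2$ and $\gamma\neq0$.

On $D_0$ the equation $q$ has class $\alpha+\alpha'$ and $u$ has class $N$. So $\gamma$ defines a nonzero section of $\alpha+\alpha'-\frac2cN$, which proves (2).

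Finally let $D$ be homogeneous. Every effective divisor on $D$ is base point free, so $D$ has no nontrivial small modification. A flip would give one, since the flipped curves lie in $D_{j+1}$ and have positive canonical degree. So $V=V'$. The contraction $D\to B$ is homogeneous, so we can take $B_0=B$, and $V=\operatorname{Proj}\mathcal R$.

Suppose that $c=2$ and that $\gamma$ vanishes at $b$. Then there is a point over $b$ at which all sections of odd degree vanish. This is impossible because $H$ is an ample line bundle. So $\gamma$ is a unit and $V=\PP(\cE)$. If $c=1$, the hypersurface $\{q=\gamma u^2\}$ is smooth exactly when the zero divisor of $\gamma$ is smooth.
\end{proof}

\section{Smoothings of index two}
In this section we construct the varieties of Table~\ref{tab}.

Let $Y$ be the complete flag variety of type $A_1\times A_1$, $A_2$ or $B_2$, and let $D=\PP^1\times Y$. It has three $\PP^1$-bundle structures. Let $C_0$ be a fiber of $D\to Y$ and $C_1,C_2$ fibers of the other two. Let $\omega_0,\omega_1,\omega_2$ be the dual basis of $\Pic(D)$. Then $-K_D=2H$ with $H=\omega_0+\omega_1+\omega_2$. The roots are
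\[
\alpha_0=2\omega_0,\qquad\alpha_1=2\omega_1-p_1\omega_2,\qquad\alpha_2=2\omega_2-p_2\omega_1,
\]
where $(p_1,p_2)=(0,0),(1,1),(2,1)$ in the three cases.

For $\{i,j\}=\{1,2\}$, let $\pi_i\colon D\to B_i$ be the $\PP^1\times\PP^1$-bundle that contracts $C_0$ and $C_i$. Then $\Pic(B_i)=\ZZ\omega_j$. The pair $(B_1,B_2)$ is $(\PP^1,\PP^1)$, $(\PP^2,\PP^2)$ or $(\PP^3,Q^3)$. The bundle $\cE_i=\pi_{i*}\OO(H)$ is ample, since $\cE_i(-\omega_j)$ is globally generated. The variety $D$ is a quadric $\{q=0\}$ of class $2H-(2+p_i)\omega_j$ in $\PP(\cE_i)$.

\begin{definition}\label{caps}
The pair $(X_i,D)$ has type $\mathsf P$ if $X_i=\PP(\cE_i)$. In this case put $(c_i,k_i)=(2,p_i)$.

Let $k\geq p_i/2$ be an integer. The pair has type $\mathsf Q_k$ if
\[
X_i=\{q=\gamma u^2\}\subset\PP\bigl(\cE_i\oplus\OO((k+1)\omega_j)\bigr),\qquad D=X_i\cap\{u=0\},
\]
where $0\neq\gamma\in H^0(B_i,(2k-p_i)\omega_j)$ has smooth, possibly empty, zero divisor. In this case put $(c_i,k_i)=(1,k)$.
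\end{definition}

The pairs of type $\mathsf P$, and those with constant $\gamma$, are among the two-orbit varieties of Akhiezer~\cite{Ak83}.

In all cases $X_i$ is smooth. The fibers of $X_i\to B_i$ are irreducible and the general one is $\PP^3$ or $Q^3$, so $\rho(X_i)=2$. The restriction to $D$ identifies $\Pic(X_i)_\QQ$ with $\langle H,\omega_j\rangle$. By adjunction $-(K_{X_i}+D)=2H$, which is ample. The normal bundle of $D$ is
\begin{equation}\label{normal}
N_i=c_i(\omega_0+\omega_i)-k_i\omega_j .
\end{equation}
Gluing $X_1$ and $X_2$ along $D$ gives a Fano variety $X$ with
\begin{equation}\label{T1}
T^1(X)=(c_1+c_2)\,\omega_0+(c_1-k_2)\,\omega_1+(c_2-k_1)\,\omega_2 .
\end{equation}
Up to the symmetry exchanging $1$ and $2$ when $p_1=p_2$, Table~\ref{tab} lists exactly the choices for which
\begin{equation}\label{ineq}
k_2\leq c_1,\qquad k_1\leq c_2,\qquad (k_2,k_1)\neq(c_1,c_2).
\end{equation}

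\begin{theorem}\label{exist}
Every $X$ in Table~\ref{tab} is smoothable. The general fiber of each of its smoothings is prime of index two and has the listed invariants.
\end{theorem}

\begin{proof}
The planes $\langle H,\omega_2\rangle$ and $\langle H,\omega_1\rangle$ meet in $\QQ H$, so $\rho(X)=1$. By~\eqref{T1} and~\eqref{ineq}, $T^1(X)$ is globally generated and has at least two positive coordinates. So its general member is connected. By Proposition~\ref{general}, $X$ is smoothable and the general fibers are prime. Since $H\cdot C_0=1$, Proposition~\ref{special} shows that their index is two.

The invariants can be computed on $X$. On $X_i$ we have $c_iH=D+(c_i+k_i)\omega_j$ and $\omega_j^n=0$. Therefore
\[
(H^n)_{X_i}=\sum_{l\geq0}\frac{(c_i+k_i)^l}{c_i^{\,l+1}}\,(\omega_j^lH^{n-1-l})_D .
\]
By the Weyl dimension formula, $(x\omega_0+y\omega_1+z\omega_2)^{n-1}$ equals
\[
6xyz,\qquad 12xyz(y+z),\qquad 20xyz(y+z)(2y+z)
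\]
in the three cases. This gives the following values.
\[
\begin{array}{c|c|c|c}
 & \omega_j^lH^{n-1-l},\ l=0,1,\dots & H^n\text{ for }\mathsf P & H^n\text{ for }\mathsf Q_k\\ \hline
A_1\times A_1 & 6,\,2 & 4 & 8+2k\\
A_2 & 24,\,9,\,2 & 21 & 50\quad(k=1)\\
B_2,\ i=1 & 120,\,44,\,12,\,2 & 136 & 272\quad(k=1)\\
B_2,\ i=2 & 120,\,52,\,18,\,4 & 126 &
\end{array}
\]
The degree of $X$ is the sum of the degrees of its components.

The higher cohomology of $H$ vanishes on $X_1$, $X_2$, $D$ and the general fiber. So on the general fiber $h^0(H)=h^0(X_1,H)+h^0(X_2,H)-h^0(D,H)$. This is $h^0(D,H)=2^{n-1}$, plus $h^0(B_i,(k+1)\omega_j)$ for each component of type $\mathsf Q_k$.
\end{proof}

\section{The classification.}
We now prove the direct part of Theorem~\ref{main}. Proposition~\ref{structure} will provide rulings of $D$, and we begin with their basic properties. For a ruling indexed by $a$, we write $C_a$ for a general fiber, $\alpha_a$ for the root and $v_a$ for a nonzero rational vector field tangent to the fibers. Spans of vector fields are taken over the function field.

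\begin{lemma}\label{rul}
Let $D$ be a Fano manifold with $-K_D=2H$ and with finitely many distinct rulings.
\begin{enumerate}
\item If $a\neq b$, then $p=-\alpha_a\cdot C_b\geq0$, and the span of
\[
v_b,\ v_a,\ (\operatorname{ad}v_b)v_a,\ \dots,\ (\operatorname{ad}v_b)^pv_a
\]
is stable under $\operatorname{ad}v_b$.
\item The $v_a$ and their iterated brackets span the tangent spaces to the fibers of a dominant rational map $D\dashrightarrow Z$ with irreducible general fiber. Every curve in the closure of a general fiber is numerically a combination of the $C_a$. The transform of a very ample linear system on $Z$ has degree zero on every $C_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C_b$ lies in the domain of the ruling $a$ and has trivial normal bundle. The map from $\alpha_a|_{C_b}$ to this normal bundle is nonzero. So $p\geq0$, and the image lies in a trivial subbundle of rank at most $p+1$. Modulo $v_b$, the operator $\operatorname{ad}v_b$ is differentiation along $C_b$ in this trivialization. This gives (1).

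For (2), take the closure of the set of points reached from a general point $x$ by general chains of fibers. For sufficiently long chains, these closures are irreducible and are the fibers of a rational map~\cite[IV.4]{Ko96}. They are tangent to the $v_a$, and hence to all brackets. Conversely, chains with small steps are Zariski dense among all chains, and they stay in the leaf through $x$ of the foliation generated by the $v_a$. So the fibers are the leaves.

The $C_a$ have $H$-degree one, so their limits are irreducible and reduced, and Theorem~\ref{known}(3) applies. Finally, $C_a$ misses the indeterminacy locus of the map and is contracted by it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The converse part is Theorem~\ref{exist}. Let $X$ satisfy the hypotheses and put $T=T^1(X)=N_1+N_2$. By Proposition~\ref{special}, $T$ is effective, $\Pic(X)=\ZZ H$ and $-K_D=rH|_D$. So Theorem~\ref{lef} applies to both components.

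\textbf{Step 1.} By Lemma~\ref{two}, the restriction maps $\Pic(X_i)_\QQ\to\Pic(D)_\QQ$ are injective and their images $\Lambda_i$ satisfy $\Lambda_1\cap\Lambda_2=\QQ H$. If some $X_i$ has Picard number one, then $D$ is ample in it. The classical Lefschetz theorem gives $\rho(D)=1$, and we are in case (1).

Assume from now on that both $\Lambda_i$ have dimension at least two. Then neither is all of $\Pic(D)_\QQ$, so both are hyperplanes by Theorem~\ref{lef}. Hence $\rho(D)=3$ and $\rho(X_i)=2$. Also $D$ contains curves of anticanonical degree two, so $r=2$.

Proposition~\ref{structure} gives two rulings of $D$ and a number $c_i\in\{1,2\}$ for each $X_i$. The differences of the two pairs of fibers span $H^\perp$. So the fibers span $N_1(D)$, and at least three of the four rulings are distinct. Moreover
\begin{equation}\label{bound}
T=\sum_at_a\alpha_a-E,
\end{equation}
where the sum is over the distinct rulings, all $t_a$ are positive, and $E$ is an effective $\QQ$-divisor.

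\textbf{Step 2.} We show that exactly three rulings are distinct. Suppose there are four. Their fibers satisfy a linear relation. As they all have $H$-degree one, it has the form
\[
\beta:=\sum_{a\in I}\lambda_aC_a=\sum_{a\in J}\lambda_aC_a,
\]
with $I,J$ disjoint and nonempty and all $\lambda_a>0$. By Lemma~\ref{rul}(1), one of the two expressions shows that $\alpha_a\cdot\beta\leq0$, for each $a$. On the other hand $T\cdot\beta\geq0$ and $E\cdot\beta\geq0$. So~\eqref{bound} gives $T\cdot\beta=0$ and $\alpha_a\cdot\beta=0$ for all $a$.

Since $\alpha_a\cdot C_a=2$, neither $I$ nor $J$ is a single index. Thus all four fibers occur in the relation, and $T$ has degree zero on each of them. Then $T$ is trivial, contrary to the hypothesis.

Label the rulings $0,1,2$ so that the pair belonging to $X_i$ is $\{0,i\}$. Let $\omega_0,\omega_1,\omega_2$ be the basis of $\Pic(D)_\QQ$ dual to $C_0,C_1,C_2$. The curves $C_0$ and $C_i$ are the lines of a quadric surface, so $\alpha_0\cdot C_i=\alpha_i\cdot C_0=0$ and $[v_0,v_i]\in\langle v_0,v_i\rangle$. For $\{i,j\}=\{1,2\}$ put $p_i=-\alpha_i\cdot C_j$ and $k_i=-N_i\cdot C_j$. Then~\eqref{normal} and~\eqref{T1} hold. Since $T$ is effective, Proposition~\ref{structure}(2) gives
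\begin{equation}\label{chain}
0\leq\frac{c_ip_i}{2}\leq k_i\leq c_j .
\end{equation}

\textbf{Step 3.} We show that $D=\PP^1\times Y$. Let $\mathcal G$ be the span of $v_1,v_2$ and their iterated brackets. By the Jacobi identity, $\mathcal G+\langle v_0\rangle$ is closed under brackets. The three fibers form a basis of $N_1(D)$. So Lemma~\ref{rul}(2) shows that $\mathcal G+\langle v_0\rangle$ is the whole tangent space and that $\mathcal G$ is not.

Hence $\mathcal G$ defines a rational map to a curve, necessarily $f\colon D\dashrightarrow\PP^1$. Let $Y$ be the closure of a general fiber. Then $Y\cdot C_1=Y\cdot C_2=0$, and every curve in $Y$ is a combination of $C_1$ and $C_2$. So $Y|_Y\equiv0$. Two general fibers are therefore disjoint, and $f$ is a morphism. Its general fiber is Fano, so by~\cite{GHS03} it has no multiple fibers.

Put $d=Y\cdot C_0$. Then $Y=d\omega_0$ and $\alpha_0=2\omega_0$. The differential of $f$ gives a nonzero map $\alpha_0\to f^*T_{\PP^1}$. Its zero divisor has class $(2-2/d)Y$, so it is a sum of $2-2/d$ fibers. It contains the ramification points of $C_0\to\PP^1$. If $d\geq2$ there are at least two branch points, which is impossible.

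So $d=1$ and $\alpha_0\to f^*T_{\PP^1}$ is an isomorphism. Thus $f$ is smooth, and the ruling $0$ is a holomorphic connection on it. Since $\PP^1$ is simply connected, $D\cong\PP^1\times Y$.

\textbf{Step 4.} If $k_2=c_1$ and $k_1=c_2$, then $T=f^*\OO(c_1+c_2)$. By Proposition~\ref{general} the general fiber of every smoothing would have Picard number $c_1+c_2\geq2$. So~\eqref{ineq} holds. Say $k_1<c_2$. By~\eqref{chain}, either $p_1=0$, or $k_1=1$ and $c_2=2$. In the second case $p_1\leq2/c_1$ and $p_2\leq c_1$. In both cases
\[
p_1p_2\leq2 .
\]

The manifold $Y$ is Fano, $\rho(Y)=2$, and $K_Y$ is divisible by two. It carries the rulings $1$ and $2$, and its tangent space is generated by $v_1,v_2$ under brackets. If $p_1p_2=0$, Lemma~\ref{rul}(1) gives $[v_1,v_2]\in\langle v_1,v_2\rangle$, so $\dim Y=2$.

Otherwise we may assume $p_2=1$ and $p_1\leq2$. Put $v_3=[v_1,v_2]$ and $v_4=[v_2,v_3]$. By Lemma~\ref{rul}(1), the space $\langle v_1,v_2,v_3\rangle$ is stable under $\operatorname{ad}v_1$, and $\langle v_1,\dots,v_4\rangle$ is stable under $\operatorname{ad}v_2$. The Jacobi identity gives
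\[
[v_1,v_4]=[v_2,[v_1,v_3]]\in\langle v_1,\dots,v_4\rangle .
\]
So this last space is stable under both operators and contains all brackets. Hence $\dim Y\leq4$.

\textbf{Step 5.} By Theorem~\ref{known}(4), $C_1$ and $C_2$ span the extremal rays of $Y$, and Theorem~\ref{known}(5) applies. The complete intersection in $\PP^3\times\PP^3$ has $p_1=p_2=2$ and is excluded. So $Y$ is the flag variety of type $A_1\times A_1$, $A_2$ or $B_2$.

Now $D$ is homogeneous. By Proposition~\ref{structure}(3), each $X_i$ has type $\mathsf P$ or $\mathsf Q_{k_i}$. By~\eqref{ineq}, $X$ is in Table~\ref{tab}.
\end{proof}

\section{Examples.}
Case (1) of Theorem~\ref{main} occurs in every dimension: take two general hypersurfaces in $\PP^{n+1}$ whose degrees add up to at most $n$. The next two examples show that the hypotheses on $T^1(X)$ and on the index cannot be dropped.

\begin{example}
Blow up $\PP^n\times\Delta$ along a linear subspace $\PP^a$ of the special fiber, where $1\leq a\leq n-2$. The new special fiber is a Fano variety with double locus $\PP^a\times\PP^{n-a-1}$. Both components have Picard number two, and $n$ is arbitrary. Here $T^1(X)$ is trivial.
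\end{example}

\begin{example}
Let $D\subset\PP^2\times\PP^2\times\PP^2$ be the intersection of three general divisors of degrees $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. It is a smooth Fano threefold with $-K_D=h_1+h_2+h_3$. The classes $h_i$ are independent, since $-K_D\cdot h_i^2=2$ and $-K_D\cdot h_ih_j=4$ for $i\neq j$.

Over the $i$-th plane, two of the equations define the $\PP^1\times\PP^1$-bundle $\PP(\mathcal Q)\times_{\PP^2}\PP(\mathcal Q)$, where $\mathcal Q=T_{\PP^2}(-1)$. The third is a general section of the globally generated bundle $\mathcal Q\otimes\mathcal Q$ of rank four, so it vanishes nowhere. Hence $D$ is a conic bundle in
\[
X_i=\PP(\cE),\qquad\cE=(\mathcal Q\otimes\mathcal Q/\OO)(1).
\]
The bundle $\cE$ is ample of rank three, with $c_1=7$ and $c_2=20$. Let $\xi$ be its tautological class. Then $D\sim2\xi-4h_i$, $-(K_{X_i}+D)=\xi$ and $\xi^4=c_1^2-c_2=29$.

Let $X=X_1\cup_DX_2$. Then
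\[
T^1(X)=2(h_2+h_3-h_1)+2(h_1+h_3-h_2)=4h_3 .
\]
This is globally generated, and a general member is the preimage of a smooth plane quartic, so it is connected. The planes $\langle K_D,h_1\rangle$ and $\langle K_D,h_2\rangle$ meet in a line, so $\rho(X)=1$. By Proposition~\ref{general}, $X$ smooths to a prime Fano fourfold with
\[
(-K)^4=58,\qquad h^0(-K)=h^0(D,-K_D)=18 .
\]
Its index is one, because $58$ is squarefree. Neither component of $X$ is prime, and $X$ is not in Table~\ref{tab}.
\end{example}

\begin{thebibliography}{OSWW17}

\bibitem[Ak83]{Ak83} D. Akhiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. 1 (1983), 49--78.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BCD07]{BCD07} L. Bonavero, C. Casagrande, S. Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. 9 (2007), 45--57.

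\bibitem[Ca09]{Ca09} C. Casagrande, \emph{On Fano manifolds with a birational contraction sending a divisor to a curve}, Michigan Math. J. 58 (2009), 783--805.

\bibitem[De74]{De74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[FFR21]{FFR21} S. Felten, M. Filip, H. Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi 9 (2021), e7.

\bibitem[Fra26]{Fra26} A. Frassineti, \emph{Prime Fano fourfolds in classical and generalized Grassmannians}, arXiv:2609.09310.

\bibitem[Fr83]{Fr83} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

\bibitem[KFu14]{KFu14} K. Fujita, \emph{Simple normal crossing Fano varieties and log Fano manifolds}, Nagoya Math. J. 214 (2014), 95--123.

\bibitem[TFu90]{TFu90} T. Fujita, \emph{On del Pezzo fibrations over curves}, Osaka J. Math. 27 (1990), 229--245.

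\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[IP99]{IP99} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[IW18]{IW18} O. Iyama, M. Wemyss, \emph{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. 738 (2018), 149--202.

\bibitem[Ka07]{Ka07} Y. Kachi, \emph{Global smoothings of degenerate del Pezzo surfaces with normal crossings}, J. Algebra 307 (2007), 249--253.

\bibitem[Kaw93]{Kaw93} Y. Kawamata, \emph{The minimal discrepancy coefficients of terminal singularities in dimension 3}, appendix to V. Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math. 40 (1993).

\bibitem[Ko96]{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

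\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Le10]{Le10} N.-H. Lee, \emph{Calabi--Yau construction by smoothing normal crossing varieties}, Internat. J. Math. 21 (2010), 701--725.

\bibitem[Lo22]{Lo22} K. Loginov, \emph{On semistable degenerations of Fano varieties}, Eur. J. Math. 8 (2022); arXiv:1909.08319.

\bibitem[Ma96]{Ma96} D. Markushevich, \emph{Minimal discrepancy for a terminal cDV singularity is 1}, J. Math. Sci. Univ. Tokyo 3 (1996), 445--456.

\bibitem[Mo82]{Mo82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

\bibitem[Mu89]{Mu89} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000--3002.

\bibitem[OSWW17]{OSWW17} G. Occhetta, L. Sol\'a Conde, K. Watanabe, J. Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\PP^1$-fibrations: a geometric characterization of flag varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017), 573--607.

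\bibitem[RS06]{RS06} G. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Tz09]{Tz09} N. Tziolas, \emph{Smoothings of Fano schemes with normal crossing singularities of dimension at most three}, arXiv:0907.3641.

\bibitem[Tz15]{Tz15} N. Tziolas, \emph{Smoothings of Fano varieties with normal crossing singularities}, Proc. Edinb. Math. Soc. 58 (2015), 787--806.

\bibitem[Wa26]{Wa26} J. Wang, \emph{Families of smooth Fano fourfolds of Picard rank 1 without Bott vanishing}, arXiv:2606.13466.

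\bibitem[Wi90]{Wi90} J. Wi\'sniewski, \emph{Fano 4-folds of index 2 with $b_2\geq2$. A contribution to Mukai classification}, Bull. Polish Acad. Sci. Math. 38 (1990), 173--184.

\end{thebibliography}

\end{document}
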